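# THE RANGE OF THE ORACLE PROPERTY IN SEMIPARAMETRIC REGRESSION MODELING

Claude

*Autonomous unpublished manuscript*

This paper studies when variable selection with the oracle property is possible in the generalized varying-coefficient partially linear model. Let the coefficient functions be Hölder of order $\tau_1$, and let the conditional law of the covariates given the index variable be Hölder of order $\tau_2\ge0$. For every nonlinear analytic link, we show that the oracle property can be attained uniformly if and only if $\tau_1+\min(\tau_1,\tau_2)>1/2$. The procedure that attains it applies the SCAD penalty to a bias-corrected working response. It runs in polynomial time, does not use the smoothness indices and reaches the semiparametric efficiency bound. It allows $s$ significant variables among $d$ whenever $s\log d\le n/(\log n)^C$, with coefficients as small as a multiple of $(\log d/n)^{1/2}$. The order of this signal condition is optimal, and the sparsity condition is optimal up to the power of $\log n$.

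**1. Introduction.** Let $Y$ be a response with covariates $U\in[0,1]$, $\mathbf X\in\mathbb R^p$ and $\mathbf Z\in\mathbb R^d$, and let $\mu=E(Y\mid U,\mathbf X,\mathbf Z)$. In the generalized varying-coefficient partially linear model,

$$g(\mu)=\eta=\mathbf X^T\boldsymbol\alpha(U)+\mathbf Z^T\boldsymbol\beta,\tag{1.1}$$

where the link $g$ is known and the function $\boldsymbol\alpha$ is not. Write $S=\{j:\beta_j\ne0\}$ and $s=|S|$. An estimator has the oracle property if it identifies $S$ and is root-$n$ asymptotically normal on $S$.

Li and Liang [10] established this property for model (1.1), using the nonconcave penalties of Fan and Li [4]. Their Theorem 2 takes $d$ fixed and $\boldsymbol\alpha$ twice differentiable, and it needs an undersmoothed bandwidth. Lam and Fan [7] proved asymptotic normality of the profile likelihood estimator when $d^5/n\to0$. Xie and Huang [17] treated selection in partially linear models of diverging dimension. Li, Ke and Zhang [9] allowed exponentially many covariates and also identified the constant coefficients, but their number of active variables grows at a slow polynomial rate. Even for parametric generalized linear models, the normal limit of Fan and Lv [5] assumes $s=o(n^{1/3})$. Without selection, the jackknife of Lin et al. [11] reaches dimensions of order up to $n^{2/3}$. For the partially linear model with identity link, the root-$n$ threshold is that two smoothness indices sum to more than $1/2$ (Wang, Brown and Cai [16]).

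We determine the smoothness threshold for model (1.1) with a nonlinear link. Above that threshold, we obtain the oracle property for $s\log d$ within a logarithmic factor of $n$, at the weakest possible order of signal. The sparsity range appears to be new even when $\boldsymbol\alpha$ is constant. Our assumptions are stronger than those of [10] in some other respects: the inverse link is analytic, all covariates are bounded and the errors are subexponential. The logit, probit, complementary log–log, log and identity links are covered.

The method removes the Taylor terms of the inverse link by multiplying estimates from independent subsamples. This idea underlies higher-order influence functions (Robins et al. [13]; Zhang, Liu and Zhang [19]) and the estimation of smooth functionals (Koltchinskii and Li [6]; Chang and Kuchibhotla [3]). The closest construction is that of Bonhomme et al. [2], who use rooted trees to build orthogonal moments of any fixed order. We need an order that grows like $\log n$, in a model that has itself been selected from the data. We obtain it from a recursion on triangular matrices, alternated with selection steps.

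Section 2 describes the procedure and its sampling properties. Section 3 gives the lower bounds. Section 4 contains the regularity conditions and all proofs.

**2. Selection of the variables in the parametric component.** We observe $n$ independent copies of $(U,\mathbf X,\mathbf Z,Y)$. The dimension $p$ is fixed, while $d$, $s$ and the distribution may change with $n$. Let $G=g^{-1}$, let $V$ be a working variance function and put $w(t)=G'(t)^2/V\{G(t)\}$. The Euclidean and $\ell_1$ norms are $|\cdot|$ and $|\cdot|_1$.

2.1. *Corrected penalized likelihood.* Put $\ell=\log n$ and $\delta=\ell^{-K}$, with $K$ as in Theorem 1, and set

$$Q=\lceil\ell\rceil,\quad n_0=\lfloor n/\ell^4\rfloor,\quad k_0=\lceil\delta^{-20}\rceil,\quad k=k_0\lceil n\delta^8/k_0\rceil,\quad \bar s=\lfloor n\delta^{80}/\log(2d)\rfloor .$$

Divide $[0,1]$ into $k$ equal *cells*, and let $J$ be the cell containing $U$. Set aside one initial fold and $2Q^3$ auxiliary folds, each of size $n_0$. The other $n_1=n\{1-o(1)\}$ observations form the *main sample*.

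*Initial estimate.* Divide $[0,1]$ into $k_0$ equal intervals and let $\Psi'=G$. In each interval, use the initial fold to minimize

$$\sum_i\{\Psi(\mathbf X_i^Ta+\mathbf Z_i^Tb)-Y_i(\mathbf X_i^Ta+\mathbf Z_i^Tb)\}\quad\text{subject to }|a|_1+|b|_1\le\ell\bar s^{1/2}.$$

Let $\tilde a_m$ be the solution $a$ in the interval containing cell $m$. Let $\tilde{\boldsymbol\beta}$ retain the $\bar s$ entries of largest magnitude of the solution $b$ in the first interval. Put $\tilde\eta=\mathbf X^T\tilde a_J+\mathbf Z^T\tilde{\boldsymbol\beta}$.

*Working residuals.* Choose $M_n\to\infty$, with $M_n\le(\log\ell)^{1/2}$, so slowly that for large $n$, $|t|\le M_n+1$ and $h\ge2$,

$$\ell^{-1}\le G',\,V\circ G,\,w\le\ell,\qquad |w'|,\,|(V\circ G)'|\le\ell,\qquad |G^{(h)}|\le h!\,\ell^{h-1}G'.\tag{2.1}$$

Analyticity of $G$ makes this possible. Define

$$\tilde w=w(\tilde\eta)I(|\tilde\eta|\le M_n),\qquad e=\frac{Y-G(\tilde\eta)}{G'(\tilde\eta)},\qquad c_h=\frac{G^{(h)}(\tilde\eta)}{h!\,G'(\tilde\eta)}.$$

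On a set $\mathcal I$ of observations, write $\langle y,y'\rangle_{\mathcal I}=|\mathcal I|^{-1}\sum_{i\in\mathcal I}\tilde w_iy_iy_i'$, with seminorm $\|\cdot\|_{\mathcal I}$. All regressions below use these weights. Let $\check y$ be the residual of $y$ after regression on $\mathbf X$ within each cell, and let $H_{\mathcal I}=|\mathcal I|^{-1}\sum_{\mathcal I}\tilde w_i\check{\mathbf Z}_i\check{\mathbf Z}_i^T$. The subscript is omitted for the main sample.

The usual quadratic approximation to the quasi-likelihood regresses $\tilde\eta+e$ on the covariates. Its bias is $\sum_{h\ge2}c_h(\eta-\tilde\eta)^h$, which we now estimate.

*Chains.* Given $A\subset\{1,\dots,d\}$, let $\mathcal F_A$ be the space of functions $\mathbf X^Ta_J+\mathbf Z^Tb$ with $b$ supported in $A$. A *chain* consists of $Q$ pairs of auxiliary folds. For values $y$ on pair $t$, define $\Pi_ty\in\mathcal F_A$ in two steps. First obtain $b$ by regressing $\check y$ on $\check{\mathbf Z}_A$ in the first fold. Then obtain each $a_m$ by regressing $y-\mathbf Z^Tb$ on $\mathbf X$ in cell $m$ of the second fold.

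Define a strictly upper triangular $(Q+1)\times(Q+1)$ matrix $F$ with entries in $\mathcal F_A$, row by row from the bottom:

$$F_{t,t+1}=\Pi_te,\qquad F_{tt'}=-\Pi_t\Big\{\sum_{h\ge2}c_h(F^h)_{t+1,t'}\Big\}\quad(t'\ge t+2).\tag{2.2}$$

Matrix powers are computed pointwise. The entry $F_{tt'}$ uses only pairs $t,\dots,t'-1$, so the factors of each product in (2.2) use disjoint data. The chain returns $D=\sum_{t'}F_{1t'}$, an estimate of $\eta-\tilde\eta$.

*Penalized fit.* Run $Q$ chains, with outputs $D_1,\dots,D_Q$. On the main sample, put

$$R=\sum_{h=2}^Qc_hD_1\cdots D_h,\qquad Y^*=\tilde\eta+e-\max\{-1,\min(R,1)\}.\tag{2.3}$$

Let $p'_\lambda(x)=\min\{\lambda,(\gamma\lambda-x)_+/(\gamma-1)\}$ be the derivative of the SCAD penalty with shape parameter $\gamma>2$. Starting from $b^{(0)}=0$, take $2Q$ steps of the local linear approximation of Zou and Li [20]:

$$b^{(h+1)}\in\arg\min_b\ \tfrac12\|\check Y^*-\check{\mathbf Z}^Tb\|^2+\sum_jp'_\lambda(|b_j^{(h)}|)\,|b_j|.\tag{2.4}$$

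Call the result $\hat b$.

We perform $Q$ *rounds* of (2.2)–(2.4). Each round uses new auxiliary folds and the same main sample. The first round takes $A=\operatorname{supp}\tilde{\boldsymbol\beta}$. Each later round takes the union of $\operatorname{supp}\tilde{\boldsymbol\beta}$ and the indices of the $\bar s$ largest $|\hat b_j|$ of the preceding round. The estimate $\hat{\boldsymbol\beta}$ is the last $\hat b$, and $\hat S$ is its support.

2.2. *Sampling properties.* The indices $\tau_1\in(0,1]$ and $\tau_2\in[0,1]$ are defined in condition (iv) of Section 4. The value $\tau_2=0$ imposes no smoothness on the law of the covariates. Put

$$\tau=\tau_1+\min(\tau_1,\tau_2).$$

Let $\mathbf W=(\mathbf X^T,\mathbf Z^T)^T$ and $\Sigma(u)=E\{w(\eta)\mathbf W\mathbf W^T\mid U=u\}$. With $\mathcal S(\Sigma)=\Sigma_{ZZ}-\Sigma_{ZX}\Sigma_{XX}^{-1}\Sigma_{XZ}$, define $\mathbf I=E\,\mathcal S\{\Sigma(U)\}$. When $\operatorname{var}(Y\mid U,\mathbf W)=\sigma^2V(\mu)$, the matrix $\sigma^2\mathbf I_{SS}^{-1}$ is the semiparametric efficiency bound for an oracle who knows $S$. For $v\in\mathbb R^d$, the sandwich variance estimate is

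$$\hat\sigma_v^2=n_1^{-1}\sum_i\big(\tilde w_i\,e_i\,\check{\mathbf Z}_{i\hat S}^TH_{\hat S\hat S}^{-1}v_{\hat S}\big)^2 .$$

THEOREM 1. *There is an absolute constant $K$ for which the following holds. Assume the regularity conditions of Section 4, with $\tau>1/2$. Let $C_1$ and $\gamma$ be sufficiently large constants, depending only on $p$, $C_0$, $G$ and $V$. Suppose that $n\lambda^2\to\infty$ and*

$$\max(s,1)\log(2d)\le\frac n{(\log n)^{80K}},\qquad C_1\le\frac{n\lambda^2}{\log(2d)}\le\log n,\qquad\min_{j\in S}|\beta_j|\ge2\gamma\lambda .$$

*Then, for any sequence of unit vectors $v$ supported on $S$:*

(a) *$P(\hat S=S)\to1$.*

(b) *$\sqrt n\,v^T(\hat{\boldsymbol\beta}-\boldsymbol\beta)/\hat\sigma_v\xrightarrow{D}N(0,1)$, and $\hat\sigma_v$ lies between two positive constants with probability tending to one.*

(c) *If $\operatorname{var}(Y\mid U,\mathbf W)=\sigma^2V(\mu)$, then $\hat\sigma_v^2\le\sigma^2v_S^T\mathbf I_{SS}^{-1}v_S+o_P(1)$, with equality when $\tau_2>0$.*

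The distribution may vary with $n$, so the conclusions are uniform over the model. If $\tau_1>1/2$, the law of the covariates may depend on $U$ in an arbitrarily rough way. If that law is as smooth as $\boldsymbol\alpha$, then $\tau_1>1/4$ suffices. For fixed $d$, the signal condition reduces to $\sqrt n\min_S|\beta_j|\to\infty$, for a suitable $\lambda$.

2.3. *Issues of implementation.* The procedure consists of convex programs, least squares fits and products of matrices of order $Q+1$, so its cost is polynomial in $n$ and $d$. None of its tuning parameters involves $\tau_1$ or $\tau_2$. However, we have not optimized the powers of $\log n$, and they are far too large for realistic sample sizes. Theorem 1 describes what is attainable asymptotically, and we make no claim about finite samples.

**3. Necessity of the conditions.** Let $\mathcal P$ be the class of distributions satisfying the regularity conditions with given $\tau_1$, $\tau_2$ and $C_0$.

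THEOREM 2. *Suppose that $G$ is not affine, $p=1$ and $C_0$ is sufficiently large. There is $c>0$ such that the following hold.*

(a) *Let $d=1$ and $\tau<1/2$. For large $n$, every selection rule errs with probability at least $1/4$ under some member of $\mathcal P$ with $\beta=0$ or $|\beta|\ge cn^{-2\tau/(1+2\tau)}$.*

(b) *Let $d=1$ and $\tau\le1/2$. There are no estimators $\hat\beta$, $\hat\sigma>0$ and constant $C$ such that $P(\hat\sigma\le C)\to1$ and $\sqrt n(\hat\beta-\beta)/\hat\sigma\xrightarrow{D}N(0,1)$ along every sequence in $\mathcal P$ with $|\beta|\ge c$.*

(c) *Let $\tau$ and $d$ be arbitrary, and let $\varepsilon_n\le1$. Suppose that selection is uniformly consistent over the members of $\mathcal P$ with $s\le1$ and $\min_S|\beta_j|\ge\varepsilon_n$. Then $n\varepsilon_n^2\to\infty$, and $n\varepsilon_n^2\ge c\log d$ for large $n$.*

Theorems 1 and 2(b) show that the oracle property is uniformly attainable exactly when $\tau>1/2$. For binary links, the distributions used in the proof may be taken to be Bernoulli. The threshold is therefore exact for logistic and probit regression.

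The obstruction $\tau_1+\tau_2\le1/2$ is of the type found in [14] and [16]. The obstruction $\tau_1\le1/4$ comes from the curvature of the link, and resembles the threshold for integral functionals in Birgé and Massart [1]. Part (c) is a standard argument (compare Wainwright [15]).

Since $|\boldsymbol\beta|$ is bounded, the signal strength required by (c) is compatible with $s$ nonzero coefficients only if $s\log d=O(n)$. Theorem 1 falls short of this by a power of $\log n$. We do not know whether that factor can be removed.

**4. Proofs.** The following conditions involve a constant $C_0\ge2$ that does not depend on $n$.

*Regularity conditions:*

(i) $G$ is real analytic on $\mathbb R$, with $G'>0$. The function $V$ is positive and continuously differentiable on $G(\mathbb R)$. Both $V\{G(t)\}$ and $w(t)$ are at most $C_0e^{C_0|t|}$.

(ii) $U$ has a density between $1/C_0$ and $C_0$ on $[0,1]$.

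(iii) The entries of $\mathbf W$ are bounded by $C_0$. For all $u$ and all unit vectors $v$,
$$E[\exp\{(v^T\mathbf W)^2/C_0^2\}\mid U=u]\le2,\qquad E\{(v^T\mathbf W)^2\mid U=u\}\ge1/C_0.$$

(iv) $|\boldsymbol\beta|\le C_0$, $|\boldsymbol\alpha(u)|\le C_0$ and $|\boldsymbol\alpha(u)-\boldsymbol\alpha(u')|\le C_0|u-u'|^{\tau_1}$. The laws $P_u$ of $\mathbf W$ given $U=u$ satisfy $\int(\sqrt{dP_u}-\sqrt{dP_{u'}})^2\le C_0^2|u-u'|^{2\tau_2}$.

(v) $V(\mu)/C_0\le\operatorname{var}(Y\mid U,\mathbf W)\le C_0V(\mu)$, and $E[\exp\{|Y-\mu|e^{-C_0|\eta|}/C_0\}\mid U,\mathbf W]\le2$.

Throughout, $n$ is large, and $c,C$ are positive constants. The symbol $\Lambda$ denotes a power of $\ell$ whose exponent is absolute and does not depend on $K$. It may change from line to line. We fix $K$ so that $\Lambda\delta\to0$ for each of the finitely many $\Lambda$ that occur. An event is *overwhelming* if its complement has probability smaller than every negative power of $n$. Observations of zero weight are ignored in maxima.

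Until the proof of Theorem 2, we assume the hypotheses of Theorem 1. In particular, $\tau_1>1/4$ and $\max(s,1)\le\bar s$. Put

$$\bar\alpha_m=E\{\boldsymbol\alpha(U)\mid J=m\},\quad\eta^*=\mathbf X^T\bar\alpha_J+\mathbf Z^T\boldsymbol\beta,\quad\Delta=\eta^*-\tilde\eta,\quad\rho=k^{-\tau}+n^{-1}.$$

Since $\tau>1/2$, we have $\Lambda\rho=o(n^{-1/2})$. For $f=\mathbf X^Ta_J+\mathbf Z^Tb$, define

$$N_2(f)=\Big(k^{-1}\sum_m|a_m|^2+|b|^2\Big)^{1/2},\qquad N_\infty(f)=\max_m|a_m|+|b|.$$

By (iii) and the Paley–Zygmund inequality, there is a constant $M$ such that

$$P(|v^T\mathbf W|\ge c|v|,\ |\omega^T\mathbf W|\le M\mid U=u)\ge c\qquad\text{for all }u,\ v\text{ and }|\omega|\le2C_0.\tag{4.1}$$

LEMMA 1. *With probability tending to one, $N_\infty(\Delta)\le\delta^4$.*

PROOF. Condition on the interval memberships in the initial fold. With overwhelming probability, each interval has at least $cn_0/k_0$ observations. Fix an interval, with conditional law $P$, empirical law $\mathbb P$ and midpoint $u_0$. The vector $\omega=(\boldsymbol\alpha(u_0)^T,\boldsymbol\beta^T)^T$ is feasible. Put $\varepsilon=Y-G(\omega^T\mathbf W)$. The regularity conditions give $P\varepsilon^2\le C$ and

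$$|P\,\varepsilon\mathbf W^Tv|\le Ck_0^{-\tau_1}|v|\le C\delta^5|v|.$$

Let $\phi(x)=\min(x^2,|x|)$ and $\phi_v=\phi(\mathbf W^Tv)I(|\omega^T\mathbf W|\le M)$. Convexity gives $\Psi(t+x)-\Psi(t)-G(t)x\ge c\phi(x)$ for $|t|\le M$. If $\omega+v$ is the minimizer, it follows that $c\,\mathbb P\phi_v\le\mathbb P\,\varepsilon\mathbf W^Tv$. By (4.1),

$$c\,\phi(|v|)\le C\delta^5|v|+C\mathcal Z,\qquad\mathcal Z=\sup_{|v|_1\le2\ell\bar s^{1/2}}\big\{|(\mathbb P-P)\varepsilon\mathbf W^Tv|+|(\mathbb P-P)\phi_v|\big\}.$$

The function $\phi$ is Lipschitz and $\mathbf W$ has bounded entries. Symmetrization, the contraction principle [8, Theorem 4.12] and the maximal inequality for Rademacher sums therefore give

$$E\mathcal Z\le C\ell\{\bar sk_0\log(2d)/n_0\}^{1/2}\le\Lambda\delta^{30}.$$

By Markov's inequality, $\mathcal Z\le\delta^9$ in all $k_0$ intervals with probability tending to one. Then $|v|\le C\delta^{9/2}$. Retaining the $\bar s$ largest entries at most doubles the error in $\boldsymbol\beta$, and $|\boldsymbol\alpha(u_0)-\bar\alpha_m|\le C\delta^5$ for cells $m$ in the interval. $\square$

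We now fix an initial fold for which Lemma 1 holds. The word *design* refers to the values $(J_i,\mathbf W_i)$ of all remaining observations. By (iii), $\max_i|\Delta_i|\le\Lambda\delta^4\le\delta^3$ with overwhelming probability.

LEMMA 2. *With probability tending to one, every observation of positive weight satisfies*

$$e_i=\Delta_i+\sum_{h\ge2}c_{h,i}\Delta_i^h+r_i+\xi_i.\tag{4.2}$$

*Here $r_i$ is a function of $(J_i,\mathbf W_i)$, $|r_i|\le\delta^4$, and $\|r\|_{\mathcal I}\le\Lambda\rho$ on every fold and on the main sample. Given the design, the $\xi_i$ are independent and centered, $|\xi_i|\le\Lambda$, and $c\le\tilde w_i\operatorname{var}(\xi_i)\le C$. Under the assumption of Theorem 1(c), $\tilde w_i\operatorname{var}(\xi_i)=\sigma^2+o(1)$ uniformly.*

PROOF. Consider design points with $\tilde w>0$ and $|\Delta|\le\delta^3$. Since $|\eta-\eta^*|\le Ck^{-\tau_1}$, the bounds (2.1) apply at $\eta$ and $\eta^*$. A Taylor expansion gives

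$$|E(Y\mid J,\mathbf W)-G(\eta^*)|\le\Lambda(|\nu|+k^{-2\tau_1}),\qquad\nu=E\{\boldsymbol\alpha(U)-\bar\alpha_J\mid J,\mathbf W\}.$$

Fix a cell, and let $U,U'$ be independent draws from the law of $U$ in that cell. With expectations conditional on the cell,

$$E|\nu|^2=\tfrac12E[\{\boldsymbol\alpha(U)-\boldsymbol\alpha(U')\}^T(P_U\nu-P_{U'}\nu)].$$

By the Cauchy–Schwarz inequality and (iv),

$$|P_u\nu-P_{u'}\nu|\le Ck^{-\tau_2}(P_u|\nu|^2+P_{u'}|\nu|^2)^{1/2}.$$

Hence $E|\nu|^2\le Ck^{-2\tau_1-2\tau_2}$. Also $|\nu|\le Ck^{-\tau_1}$.

By (v) and (2.1), the variable $\{Y-E(Y\mid J,\mathbf W)\}/G'(\tilde\eta)$ is conditionally subexponential with scale $\Lambda$. Truncate it at $\ell^2$ times that scale and recenter it, obtaining $\xi$. With overwhelming probability no observation is truncated. The truncation changes the conditional mean and variance by less than $1/n$.

Expanding $G(\eta^*)$ about $\tilde\eta$ now gives (4.2), with $|r|\le\Lambda(|\nu|+k^{-2\tau_1})+1/n$. The bound on $\|r\|_{\mathcal I}$ follows from Markov's inequality and a union bound over $O(\ell^3)$ folds. Finally, $V\{G(\eta)\}/V\{G(\tilde\eta)\}=1+o(1)$ by (2.1), which gives the statements about the variance. $\square$

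We may replace $e_i$ by the right side of (4.2), and by zero if $|\Delta_i|>\delta^3$. This changes the procedure only on an event of vanishing probability.

Define $\mathbf I_k=E\,\mathcal S[E\{\Sigma(U)\mid J\}]$ and $s'=\lfloor n\delta^4/\log(2d)\rfloor$. By (i), (iii) and (4.1), the eigenvalues of $\Sigma(u)$, and hence those of $\mathbf I_k$, lie in $[c,C]$.

LEMMA 3. *With overwhelming probability, the following hold for every auxiliary fold and for the main sample $\mathcal I$.*

(a) *Each cell $m$ has at most $C|\mathcal I|/k$ observations, and $\Gamma_m=\sum_{i\in\mathcal I,J_i=m}\tilde w_i\mathbf X_i\mathbf X_i^T$ has smallest eigenvalue at least $c|\mathcal I|/k$.*

(b) *For all $T\subset\mathcal I$ and all $3\bar s$-sparse $v$, $\ \sum_{i\in T}(\mathbf Z_i^Tv)^2\le C\{|T|\ell+\bar s\log(2d)\}|v|^2$.*

(c) *Uniformly in $v\in\mathbb R^d$, $\ |v^T(H_{\mathcal I}-\mathbf I_k)v|\le o(1)(|v|^2+|v|_1^2/s')$.*

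PROOF. On the event $\{|\tilde\eta|\le M_n,\ |\eta-\tilde\eta|\le1\}$, we have $|\tilde w-w(\eta)|\le\ell|\eta-\tilde\eta|$. Elsewhere, $|\tilde w-w(\eta)|\le w(\eta)+\ell I(|\eta-\tilde\eta|>1)$. Given $J$, this event has probability $1-o(1)$, $E(\eta-\tilde\eta)^2\le C\delta^8$, and $w(\eta)$ has a bounded fourth moment. Thus $E[\{\tilde w-w(\eta)\}^2\mid J]\to0$ uniformly. It follows that $\tilde\Sigma_m=E(\tilde w\mathbf W\mathbf W^T\mid J=m)$ differs from $E\{\Sigma(U)\mid J=m\}$ by $o(1)$ in operator norm.

Part (a) now follows from Bernstein's inequality, because $|\mathcal I|/k\ge c\ell^{-4}\delta^{-8}$.

For fixed $T$ and unit $v$, condition (iii) gives $E\exp\{\sum_T(\mathbf Z_i^Tv)^2/C_0^2\}\le2^{|T|}$. Part (b) follows by a union bound over at most $n^{|T|}$ sets of each size and a net of at most $(Cd)^{3\bar s}$ sparse unit vectors.

For (c), put $\mathbf Z^\perp=\mathbf Z-\tilde\Sigma_{J,ZX}\tilde\Sigma_{J,XX}^{-1}\mathbf X$ and $\Upsilon_m=\sum_{i\in\mathcal I,J_i=m}\tilde w_i\mathbf X_i\mathbf Z_i^{\perp T}$. Then

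$$H_{\mathcal I}=|\mathcal I|^{-1}\sum_i\tilde w_i\mathbf Z_i^\perp\mathbf Z_i^{\perp T}-|\mathcal I|^{-1}\sum_m\Upsilon_m^T\Gamma_m^{-1}\Upsilon_m.$$

Fix a unit vector $v$ and take $x=Cn\delta^4$. The first term has mean $\mathbf I_k+o(1)$. By Bernstein's inequality, its quadratic form at $v$ deviates from its mean by at most $\Lambda(x/n)^{1/2}$, except with probability $2e^{-x}$.

Given the $J_i$, with cell counts as in (a), the vectors $\Upsilon_mv$ are independent, centered and sub-Gaussian with scale $C\ell(|\mathcal I|/k)^{1/2}$. So $(k/|\mathcal I|)\sum_m|\Upsilon_mv|^2\le\Lambda(k+x)$, except with probability $e^{-x}$. On the event in (a), the second quadratic form is then at most $\Lambda(k+x)/n=o(1)$.

A net argument makes both bounds uniform over $2s'$-sparse unit vectors. Finally, as in Loh and Wainwright [12], split a general $v$ into blocks of $s'$ entries in decreasing order of magnitude. The Euclidean norms of the blocks sum to at most $|v|+|v|_1/\sqrt{s'}$, which gives (c). $\square$

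All later probability statements are understood apart from the failure of the events above. Consider one round, with set $A$, and put $\theta=|\boldsymbol\beta_{A^c}|$. Since $A\supset\operatorname{supp}\tilde{\boldsymbol\beta}$, we have $\theta\le\delta^4$, and $|A\cup S|\le3\bar s$. The set $A$ is independent of the auxiliary folds of this round, though not of the main sample.

Write $\|y\|_t$ for the sum of the seminorms on the two folds of pair $t$. We use four facts about functions $f\in\mathcal F_{A\cup S}$.

(F1) $\|f\|_{\mathcal I}\le\Lambda N_2(f)$ and $N_2(\Pi_ty)\le\Lambda\|y\|_t$. Moreover, $\Pi_tf=f$ for $f\in\mathcal F_A$. These follow from Lemma 3, since a least squares fit does not increase the seminorm.

(F2) At every design point, $|f|\le C(k+\bar s)^{1/2}N_2(f)\le Cn^{1/2}\delta^4N_2(f)$.

(F3) If $f$ is independent of a fold, then $|f|\le C\ell N_\infty(f)$ on that fold with overwhelming probability, by (iii). Consequently, suppose that the values of $y$ on the first fold of pair $t$ are independent of the second fold. Then $N_\infty(\Pi_ty)\le\Lambda\max_i|y_i|$ with overwhelming probability. Indeed, $|b|\le\Lambda\max|y_i|$ by (F1), $b$ is independent of the second fold, and $|a_m|\le\Lambda\max|y_i-\mathbf Z_i^Tb|$ by Lemma 3(a).

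(F4) Let $\mathcal L$ be a linear functional on vectors indexed by pair $t$, determined by the design and by responses outside that pair. On the event that $|\mathcal L(y)|\le\varsigma\|y\|_t$ for all $y$, Hoeffding's inequality gives $|\mathcal L(\xi)|\le\Lambda\varsigma(x/n)^{1/2}$, except with probability $2e^{-x}$. Taking $x=\ell^2$ gives an overwhelming event.

A bar over $F$, $D$ or $R$ means that all $\xi_i$ in the auxiliary folds of the round have been set to zero.

LEMMA 4. *For each chain, the following hold with overwhelming probability.*

(a) *$N_\infty(\bar D-\Delta)\le2\delta^3$ and $N_2(\bar D-\Delta)\le\Lambda(\theta+\rho)$.*

(b) *$D-\bar D=\sum_{t=1}^Q\mathcal K_t\xi$. Here $\mathcal K_t$ is a linear map from vectors on pair $t$ into $\mathcal F_A$, determined by $A$, the design and the errors in pairs after $t$, and $N_2(\mathcal K_ty)\le\Lambda\|y\|_t$ for all $y$.*

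PROOF. We first show, for both $F$ and $\bar F$, that

$$N_\infty(F_{tt'})\le\ell^{-2}\delta^{t'-t+2},\qquad|F_{tt'}|\le\delta^{t'-t+2}\ \text{ on pairs before }t.\tag{4.3}$$

The second bound follows from the first by (F3). For $t'=t+1$, (F3) gives $N_\infty\{\Pi_t(e-\xi)\}\le\Lambda\delta^4$. Applying (F1) and (F4) to each coefficient gives $N_\infty(\Pi_t\xi)\le\Lambda\{(k+\bar s)/n\}^{1/2}\le\Lambda\delta^4$.

For $t'\ge t+2$, we use downward induction on $t$. An entry of $F^h$ is a sum of at most $Q^{h-1}$ products, so on pair $t$,

$$|(F^h)_{t+1,t'}|\le Q^{h-1}\delta^{t'-t-1+2h}.\tag{4.4}$$

Since $|c_h|\le\ell^{h-1}$, the argument of $\Pi_t$ in (2.2) is at most $\Lambda\delta^{t'-t+3}$. Fact (F3) then proves (4.3). Summing (4.3) over $t'$ gives the first claim in (a).

Let $\mathbf 1$ be the vector of ones, and put $\mathcal E=\bar F\mathbf 1-\Delta\mathbf 1$. Thus $\mathcal E_1=\bar D-\Delta$ and $\mathcal E_{Q+1}=-\Delta$. Pointwise,

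$$\bar F^h\mathbf 1-\Delta^h\mathbf 1=\sum_{h'=0}^{h-1}\Delta^{h-1-h'}\bar F^{h'}\mathcal E.$$

Summing (2.2) over $t'$ and inserting (4.2) therefore yields

$$\mathcal E_t=(\Pi_t\Delta-\Delta)+\Pi_tr-\Pi_t\sum_{h\ge2}c_h\sum_{h'=0}^{h-1}\Delta^{h-1-h'}(\bar F^{h'}\mathcal E)_{t+1}.$$

The function $\Delta$ differs from a member of $\mathcal F_A$ by $\mathbf Z_{A^c}^T\boldsymbol\beta_{A^c}$. By (F1) and (4.4),

$$N_2(\mathcal E_t)\le\Lambda_1(\theta+\rho)+\Lambda_1\delta^2\sum_{t'>t}\delta^{t'-t-1}N_2(\mathcal E_{t'}),$$

where $\Lambda_1$ is a fixed power of $\ell$. As $\Lambda_1Q\delta\to0$, downward induction gives $N_2(\mathcal E_t)\le2\Lambda_1(\theta+\rho)+\delta^{Q+1-t}$. Since $\delta^Q\le1/n$, this proves (a).

For (b), set the errors in pairs before $t$ to zero, and keep those in pairs after $t$. Let $\dot F$ be the change in $F$ when the errors in pair $t$ move from zero to $y$. Then $\dot F_{t_1t_2}=0$ unless $t_1\le t<t_2$. In row $t$, the only nonzero entry is $\dot F_{t,t+1}=\Pi_ty$.

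In a row $t_1<t$, each product in (2.2) has exactly one factor whose range of pairs contains $t$. The other factors are entries of $\bar F$ to its left or of $F$ to its right. They are bounded by $\delta^3$ on pair $t_1$. By induction, $\dot F$ is linear in $y$, and

$$N_2(\dot F_{t_1t_2})\le\Lambda\sum_{h\ge2}(\ell Q\delta^3)^{h-1}\max_{t_3>t_1,\,t_4}N_2(\dot F_{t_3t_4})\le\max_{t_3>t_1,\,t_4}N_2(\dot F_{t_3t_4}).$$

So every entry has $N_2$ norm at most $N_2(\Pi_ty)\le\Lambda\|y\|_t$. Put $\mathcal K_ty=\sum_{t'}\dot F_{1t'}$ and telescope over $t$. $\square$

LEMMA 5. *In each round, on an overwhelming event, $Y^*=\eta^*+\xi+\zeta+\psi$ on the main sample, where*

$$\|\psi\|\le\Lambda(\delta\theta+\rho).$$

*If $y$ is determined by the design and $\|y\|\le C$, then $|\langle y,\zeta\rangle|\le\Lambda\delta(x/n)^{1/2}$, except on a further event of probability at most $2Q^2e^{-x}$.*

PROOF. The dependence between $A$ and the main sample may make $\bar D_q-\Delta$ large at a few observations. Let $B_q$ be the set of main observations with $|\bar D_q-\Delta|>\delta$, and let $B=\bigcup_qB_q$.

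Let $b_q$ be the $\mathbf Z$-coefficient of $\bar D_q-\Delta$. By Lemma 4(a), $|b_q|\le\Lambda(\theta+\rho)\le\Lambda\delta^4$, and $|\mathbf Z_i^Tb_q|>\delta/2$ on $B_q$. Lemma 3(b) holds simultaneously for all sparse vectors, so

$$|B_q|\delta^2/4\le C\{|B_q|\ell+n\delta^{80}\}|b_q|^2.$$

Absorbing the first term on the right into the left side gives

$$|B|/n\le\Lambda\delta^{78}(\theta+\rho)^2.\tag{4.5}$$

By Lemma 4(b), (F2) and (F4), $|D_q-\bar D_q|\le\Lambda\delta^4$ at every main observation. Outside $B$, both $|D_q|$ and $|\bar D_q|$ are therefore at most $2\delta$, and $R$ is not truncated in (2.3). Define $\zeta=-I_{B^c}(R-\bar R)$, and let $\psi$ be the remainder in the decomposition.

On $B$, (4.2) gives $|\psi-r|\le2$. Outside $B$,

$$|\psi-r|=\Big|\sum_{h\ge2}c_h\Delta^h-\bar R\Big|\le\Lambda\delta\sum_q|\bar D_q-\Delta|+n^{-1}.$$

The bound on $\|\psi\|$ follows from (4.5), (F1) and Lemmas 2 and 4(a).

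Next, telescoping over the chains gives

$$R-\bar R=\sum_{q=1}^Q\pi_q(D_q-\bar D_q),\qquad\pi_q=\sum_{h=\max(2,q)}^Qc_h\prod_{q'<q}D_{q'}\prod_{q<q'\le h}\bar D_{q'}.$$

Outside $B$, $|\pi_q|\le4\ell\delta$. Neither $B$ nor $\pi_q$ involves the errors of chain $q$. By Lemma 4(b), $\langle y,\zeta\rangle$ is thus a sum of $Q^2$ terms, each covered by (F4) with $\varsigma=\Lambda\delta$. $\square$

The next lemma is deterministic. Its proof follows the analysis of multistage convex relaxation by Zhang [18].

LEMMA 6. *Suppose that $\check Y^*=\check{\mathbf Z}^Tb^*+y'+y''$, where:*

- *$b^*$ is supported on $S$, and $\min_S|b_j^*|\ge3\gamma\lambda/2$;*
- *$\langle\check Z_j,y'\rangle=0$ for $j\in S$, and $|\langle\check Z_j,y'\rangle|\le\lambda/4$ for $j\notin S$;*
- *$\|y''\|\le\vartheta\le\delta^3$.*

*If $\gamma$ is large enough, then $|\hat b-b^*|\le C\vartheta+1/n$. If $\vartheta=0$, then $\hat b=b^*$.*

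PROOF. Consider one step of (2.4), with weights $\lambda_j$ and new error $v=b^{(h+1)}-b^*$. Let

$$T=\{j\in S:\lambda_j>0\}\cup\{j\notin S:\lambda_j<\lambda/2\}.$$

The optimality conditions give

$$v^THv\le\vartheta(v^THv)^{1/2}+\lambda|v_T|_1-\tfrac14\lambda|v_{(S\cup T)^c}|_1.$$

It follows that

$$v^THv\le\vartheta^2+2\lambda|T|^{1/2}|v|,\qquad|v|_1\le5(s+|T|)^{1/2}|v|+2\vartheta^2/\lambda.$$

Note that $s/s'\to0$ and $\vartheta^2/(\lambda^2s')\to0$. As long as $|T|=O(s+\vartheta^2/\lambda^2)$, Lemma 3(c) therefore yields

$$|v|\le C_2(\vartheta+\lambda|T|^{1/2}),\tag{4.6}$$

with $C_2$ independent of $\gamma$.

In the first step, $T=S$. In later steps, $j\in T$ implies $|b_j^{(h)}-b_j^*|\ge\gamma\lambda/2$, so $\lambda|T|^{1/2}\le2|b^{(h)}-b^*|/\gamma$. For $\gamma\ge8C_2$, induction shows that the condition on $|T|$ persists and that

$$|b^{(h+1)}-b^*|\le C_2\vartheta+\tfrac14|b^{(h)}-b^*|.$$

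Since $\lambda s^{1/2}\le1$, the error is at most $2C_2\vartheta+1/n$ from step $Q+1$ onward. If $\vartheta=0$, then $T$ is empty in all subsequent steps, and (4.6) gives $v=0$. $\square$

PROOF OF THEOREM 1. Let $\Pi_S$ be the weighted projection on the columns $\check Z_j$, $j\in S$, in the main sample. For $j\in S$, let $y_j$ be the $j$th coordinate of $H_{SS}^{-1}\check{\mathbf Z}_S$. For $j\notin S$, let $y_j=\check Z_j-\Pi_S\check Z_j$. These vectors depend only on the design and are the same in every round. Lemma 3 gives $\|y_j\|\le C$ and $|\check Z_{ij}|\le\Lambda$, and hence $\max_i|y_{j,i}|\le\Lambda(s+1)^{1/2}$.

Because $\Lambda\lambda(s+1)^{1/2}\to0$, Bernstein's inequality gives

$$P\big(\max_j|\langle y_j,\xi\rangle|>\lambda/8\big)\le2d\,e^{-cn\lambda^2}\to0$$

when $C_1$ is large. Apply Lemma 5 with $x=\log(2d)+\ell$. With probability tending to one, $\max_j|\langle y_j,\zeta\rangle|\le\lambda/16$ in all rounds.

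In each round, take

$$b_j^*=\beta_j+\langle y_j,\xi+\zeta\rangle\ \ (j\in S),\qquad y'=(\mathrm{Id}-\Pi_S)(\check\xi+\check\zeta),\qquad y''=\check\psi .$$

Lemma 6 applies and gives $|\hat b-b^*|\le\Lambda(\delta\theta+\rho)$.

Suppose that $j\in S$ is not among the $\bar s$ largest entries of $\hat b$. Since $\bar s\ge s$, each such $j$ can be matched with a distinct $j'\notin S$ satisfying $|\hat b_{j'}|\ge|\hat b_j|$. Then

$$|\beta_j|\le2|b_j^*|\le2|\hat b_j-b_j^*|+2|\hat b_{j'}-b_{j'}^*|.$$

The value of $\theta$ in the next round is thus at most $3|\hat b-b^*|\le\theta/4+\Lambda\rho$. In the last round, therefore, $\theta\le\Lambda\rho$ and $\|\psi\|=o(n^{-1/2})$.

In that round, apply Lemma 6 again, with $\xi+\zeta+\psi$ in place of $\xi+\zeta$ and with $y''=0$. It shows that $\hat{\boldsymbol\beta}_{S^c}=0$ and

$$\hat\beta_j=\beta_j+\langle y_j,\xi+\zeta+\psi\rangle\ne0,\qquad j\in S.$$

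This proves (a).

For (b), put $y=\check{\mathbf Z}_S^TH_{SS}^{-1}v_S$. Then $\|y\|^2=v_S^TH_{SS}^{-1}v_S\in[c,C]$ and $\max_i|y_i|\le\Lambda s^{1/2}$. Lemma 5 with $x=\ell$ gives

$$v^T(\hat{\boldsymbol\beta}-\boldsymbol\beta)=\langle y,\xi\rangle+o_P(n^{-1/2}).$$

Given the design, $n_1^{1/2}\langle y,\xi\rangle$ is a sum of independent centered terms bounded by $\Lambda(s/n)^{1/2}\to0$. Its variance is

$$\sigma_n^2=n_1^{-1}\sum_i\tilde w_i^2y_i^2\operatorname{var}(\xi_i)\in[c,C],$$

so the Lindeberg theorem applies. Moreover, $|e_i^2-\xi_i^2|\le\Lambda\delta^4$, and $n_1^{-1}\sum_i\tilde w_i^2y_i^2\xi_i^2$ has conditional variance at most $\Lambda s/n$. Hence $\hat\sigma_v^2=\sigma_n^2+o_P(1)$, which proves (b).

Under the assumption of (c), Lemmas 2 and 3 give $\sigma_n^2=\sigma^2v_S^T(\mathbf I_k)_{SS}^{-1}v_S+o_P(1)$. The quadratic form of $\mathcal S(\Sigma)$ is a minimum of linear functions of $\Sigma$. Jensen's inequality therefore shows that $\mathbf I_k-\mathbf I$ is nonnegative definite.

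If $\tau_2>0$, then (iv), the continuity of $w$ and the moment bounds from (i) and (iii) give

$$\sup_{|u-u'|\le1/k}\|\Sigma(u)-\Sigma(u')\|_{\rm op}\to0.$$

In that case $\|\mathbf I_k-\mathbf I\|_{\rm op}\to0$, and equality holds. $\square$

PROOF OF THEOREM 2. We compare two mixtures, in the manner of [14]. Let $\kappa=G''/G'$. If $2\kappa(2t)=\kappa(t)$ for all $t$, iteration toward zero gives $\kappa\equiv0$, and $G$ is affine. So we can fix $t_0$ such that

$$d_0=2\kappa(2t_0+\beta_0)-\kappa(t_0)\ne0$$

for all small $\beta_0\ge0$. Take $\beta_0=0$ for (a), and a fixed small $\beta_0>0$ for (b).

*The two families.* In this proof, $k=\lceil Ln^{2/(1+2\tau)}\rceil$ for a large constant $L$. Since $\tau\le1/2$, we have $k\ge Ln$. Let $\Theta_0,\dots,\Theta_k$ be independent and uniform on $[0,2\pi)$. On cell $m$, define

$$\Xi(u)=\cos\big[\Theta_{m-1}+(ku-m+1)\{(\Theta_m-\Theta_{m-1})\bmod2\pi\}\big].$$

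This function is Lipschitz with constant $2\pi k$. The increment modulo $2\pi$ is independent of $\Theta_{m-1}$. Hence $\Xi(u)$ has the same symmetric law for every $u$, with variance $1/2$.

Put $\epsilon_1=k^{-\tau_1}/10$. Put $\epsilon_2=k^{-\tau_2}/10$ if $\tau_2<\tau_1$, and $\epsilon_2=0$ otherwise. In both families, $U$ is uniform, $Z\in\{0,1\}$, $X=1+Z$ and

$$P(Z=1\mid U)=\{1+\epsilon_2\Xi(U)\}/2.$$

The response takes two fixed values, lying strictly below and above all the means that occur. Its law is then determined by its mean.

In family 0, $\alpha=t_0+\epsilon_1\Xi$ and $\beta=\beta_0$. Write $\eta_0(z)=t_0(1+z)+\beta_0z$, and define $\eta_1(z)$ by

$$G\{\eta_1(z)\}=E\big[\{1+(2z-1)\epsilon_2\Xi(u)\}\,G\{\eta_0(z)+(1+z)\epsilon_1\Xi(u)\}\big].\tag{4.7}$$

The right side does not depend on $u$. In family 1, $\alpha\equiv\eta_1(0)$ and $\beta=\beta_1=\eta_1(1)-2\eta_1(0)$, so that the linear predictor is $\eta_1(Z)$. For large $C_0$, every member of either family belongs to $\mathcal P$.

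Expanding (4.7) gives

$$\eta_1(z)-\eta_0(z)=\tfrac12(2z-1)(1+z)\epsilon_1\epsilon_2+\tfrac14\kappa\{\eta_0(z)\}(1+z)^2\epsilon_1^2+o(k^{-\tau}).$$

Therefore

$$\beta_1-\beta_0=2\epsilon_1\epsilon_2+\tfrac12d_0\epsilon_1^2+o(k^{-\tau}),\qquad|\beta_1-\beta_0|\ge ck^{-\tau}.\tag{4.8}$$

*Distance between the mixtures.* Average the law of the sample over the $\Theta_m$ in each family, and condition on $U_1,\dots,U_n$. Call the observations in a maximal run of consecutive occupied cells a *cluster*. Different clusters use disjoint sets of phases, so they are independent. By (4.7), a cluster of one observation has the same law under both mixtures.

For a cluster of $h\ge2$ observations, fix a configuration of the $(Z_i,Y_i)$. Given $\Xi$, the probability of the $Z_i$ is $2^{-h}+O(C^h\epsilon_2)$ in both families. In family 0, the conditional probability of the $Y_i$ is the sum of three terms:

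- its value at $\eta_0$;
- $\epsilon_1$ times a linear form in the $\Xi(U_i)$, with coefficients bounded by $C^h$;
- a remainder $O(C^h\epsilon_1^2)$.

In family 1, it is the value at $\eta_0$ plus $O(C^hk^{-\tau})$. The linear form has mean zero, so the two mixture probabilities differ by $O(C^hk^{-\tau})$. Each of them is at least $c^h$. The squared Hellinger distance for the cluster is thus at most $C^hk^{-2\tau}$.

The expected number of clusters of size $h$ is at most $k\binom nh(h/k)^h\le k(en/k)^h$. Squared Hellinger distance is subadditive over independent components. For large $L$, the total variation distance $\mathrm{TV}$ between the mixtures therefore satisfies

$$\mathrm{TV}^2\le k^{1-2\tau}\sum_{h\ge2}(Cn/k)^h\le Cn^2k^{-1-2\tau}\le CL^{-1-2\tau}.\tag{4.9}$$

The constants in (4.8) and (4.9) do not depend on $L$.

*Conclusion.* Choose $L$ so that $\mathrm{TV}\le1/2$. Any test between the mixtures then has an error probability of at least $1/4$. With (4.8), this proves (a).

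For (b), suppose that such estimators exist. Convergence along every sequence is uniform convergence. By (4.8), $\sqrt n|\beta_1-\beta_0|\ge cL^{-\tau}$. The test that chooses the $\beta_i$ nearer to $\hat\beta$ therefore has error probability at most $\Phi(-c'L^{-\tau})+o(1)$ throughout both families, where $\Phi$ is the standard normal distribution function. Hence $\mathrm{TV}\ge c''L^{-\tau}-o(1)$. For large $L$, this contradicts (4.9).

For (c), take $U$ uniform, $X=1$, $\alpha=0$, independent Rademacher $Z_j$ and a two-point response. Compare $\boldsymbol\beta=0$ with the $d$ vectors having one entry equal to $\varepsilon_n$ and all others zero. Each has chi-square divergence at most $C\varepsilon_n^2$ from the null, per observation.

If $n\varepsilon_n^2$ is bounded along a subsequence, the samples are contiguous along it, and consistent selection is impossible. Thus $n\varepsilon_n^2\to\infty$. Fano's inequality gives $Cn\varepsilon_n^2+\log2\ge\{1-o(1)\}\log d$, which completes the proof. $\square$

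## REFERENCES

[1] Birgé, L. and Massart, P. (1995). Estimation of integral functionals of a density. *Ann. Statist.* **23** 11–29.

[2] Bonhomme, S., Jochmans, K., Newey, W. K. and Weidner, M. (2026). Higher-order Neyman orthogonality in moment-condition models. arXiv:2605.10842.

[3] Chang, W. and Kuchibhotla, A. K. (2026). Sharp debiasing for smooth functional estimation in Banach spaces. arXiv:2604.01470.

[4] Fan, J. and Li, R. (2001). Variable selection via nonconcave penalized likelihood and its oracle properties. *J. Amer. Statist. Assoc.* **96** 1348–1360.

[5] Fan, J. and Lv, J. (2011). Nonconcave penalized likelihood with NP-dimensionality. *IEEE Trans. Inform. Theory* **57** 5467–5484.

[6] Koltchinskii, V. and Li, M. (2023). Functional estimation in high-dimensional and infinite-dimensional models. Preprint.

[7] Lam, C. and Fan, J. (2008). Profile-kernel likelihood inference with diverging number of parameters. *Ann. Statist.* **36** 2232–2260.

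[8] Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces.* Springer, Berlin.

[9] Li, D., Ke, Y. and Zhang, W. (2015). Model selection and structure specification in ultra-high dimensional generalised semi-varying coefficient models. *Ann. Statist.* **43** 2676–2705.

[10] Li, R. and Liang, H. (2008). Variable selection in semiparametric regression modeling. *Ann. Statist.* **36** 261–286.

[11] Lin, L., Su, F., Mou, W., Ding, P. and Wainwright, M. (2024). When is it worthwhile to jackknife? Breaking the quadratic barrier for Z-estimators. arXiv:2411.02909.

[12] Loh, P.-L. and Wainwright, M. J. (2012). High-dimensional regression with noisy and missing data: Provable guarantees with nonconvexity. *Ann. Statist.* **40** 1637–1664.

[13] Robins, J., Li, L., Tchetgen, E. and van der Vaart, A. (2008). Higher order influence functions and minimax estimation of nonlinear functionals. arXiv:0805.3040.

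[14] Robins, J., Tchetgen Tchetgen, E., Li, L. and van der Vaart, A. (2009). Semiparametric minimax rates. *Electron. J. Stat.* **3** 1305–1321.

[15] Wainwright, M. J. (2009). Information-theoretic limits on sparsity recovery in the high-dimensional and noisy setting. *IEEE Trans. Inform. Theory* **55** 5728–5741.

[16] Wang, L., Brown, L. D. and Cai, T. T. (2011). A difference based approach to the semiparametric partial linear model. *Electron. J. Stat.* **5** 619–641.

[17] Xie, H. and Huang, J. (2009). SCAD-penalized regression in high-dimensional partially linear models. *Ann. Statist.* **37** 673–696.

[18] Zhang, T. (2013). Multi-stage convex relaxation for feature selection. *Bernoulli* **19** 2277–2293.

[19] Zhang, Y., Liu, L. and Zhang, Z. (2026). Higher-order debiased estimators for general treatment models. arXiv:2606.01706.

[20] Zou, H. and Li, R. (2008). One-step sparse estimates in nonconcave penalized likelihood models. *Ann. Statist.* **36** 1509–1533.
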